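\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}

\title{On the Optimality of the Subset Construction\\ for Binary Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\halt}{\mathsf{stop}}
\newcommand{\chk}{\mathsf{Check}}

\begin{document}
\maketitle

\begin{abstract}
The subset construction solves $n$-state reachability games with
imperfect information in time $2^n n^{O(1)}$. We prove, without any
complexity assumption, that the base $2$ is optimal: no deterministic
random access machine solves these games in time $O(2^{cn})$ with
$c<1$, even for two actions and two signals. For the blind case,
universality of binary nondeterministic automata, we prove that such
an algorithm would equally speed up the simulation of all
nondeterministic linear-space machines. The reduction answers a
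question of Balun, Masopust and Osi\v{c}ka.
\end{abstract}

\section{Testing for universality}
\label{sec_univ}

By an \emph{automaton} we mean a quadruple
$\A=\langle Q,\Sigma,\Gamma,\delta\rangle$ with finite sets of states
$Q$, input letters $\Sigma$ and outputs $\Gamma$, and a function
$\delta:Q\times\Sigma\times\Gamma\to 2^Q$. It is \emph{binary} if
$\Sigma=\{a,b\}$. Throughout, $\Gamma$ is $\{0\}$ or $\{0,1\}$.

Alice and Bob play the following game on $\A$. A \emph{position} is a
set $S\subseteq Q$, initially $Q$. In each round Alice names
$x\in\Sigma$, then Bob names $y\in\Gamma$, and $S$ is replaced by
$\bigcup_{q\in S}\delta(q,x,y)$. We call $\A$ \emph{mortal} if Alice
can force the empty position. A strategy that wins from $S$ also wins
from every subset of $S$. For a binary automaton with $n$ states,
backward induction over all positions decides mortality in time
$2^nn^{O(1)}$. This is the \emph{subset construction}, and our question
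is whether any algorithm achieves a smaller base.

If $\Gamma=\{0\}$, then $\A$ is an ordinary nondeterministic finite
automaton (NFA), and we write $S.w$ for the image of $S$ under a word
$w$. With all states initial and final, an NFA is mortal exactly when
it is not \emph{universal}, that is, when it rejects some word. The
case of two outputs corresponds to games with imperfect information
and is settled in Section~\ref{sec_games}. The reduction of this
section serves both cases.

Fernau and Krebs~\cite{FK} excluded time $2^{o(n)}$ for universality of
binary NFAs under the Exponential Time Hypothesis (ETH). The best
bound with an explicit base that we know of uses its strong version
(SETH).

\begin{theorem}[\cite{BMO}]
\label{th_bmo}
Under SETH, for no $c<1/2$ can universality of $n$-state NFAs be
decided in time $2^{cn}n^{O(1)}$.
\end{theorem}

The alphabet in Theorem~\ref{th_bmo} grows with $n$. Its authors prove
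the same bound for opacity and ask whether it holds over a fixed
alphabet. Meanwhile, two preprints~\cite{Claude,OpenAI} have announced
a refutation of ETH, and hence of SETH. We therefore rely on neither
hypothesis and reduce from space-bounded computation itself.

We start from the encoding of letters in states that
Berlinkov~\cite[Lemmas~2 and~3]{Ber} uses to carry hardness results to
binary automata. There, every state gets a counter or a tree that
decodes the next letter. This multiplies the number of states by about
the number of letters, whereas we can afford only a factor $1+o(1)$.
We make two changes. Only $o(n)$ states get a decoder, while the others
lie on a ring that is turned by $a$ and fixed by $b$. Also, a decoder
reads half of a code word and guesses the other half, so its size is
about the square root of the number of letters.

\begin{lemma}
\label{lem_enc}
Let $\langle P,\Delta,\eta\rangle$ be a partial deterministic
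automaton, and let $\varphi$ assign to its letters distinct words
$b^iab^ja$ with $0\le i,j<\mu$. One can construct in polynomial time a
binary NFA with $\mu(2|P|+1)+1$ states, among them $P$ and a state $z$
without outgoing transitions, such that:
\begin{enumerate}
\item for $q\in P$ and $w=b^iab^ja$ with $0\le i,j<\mu$, we have
$q.w=\{\eta(q,x)\}$ if $w=\varphi(x)$ and $\eta(q,x)$ is defined, and
$q.w=\{z\}$ otherwise; no proper prefix of $w$ leads from $q$ to $z$;
\item $z$ is entered only by $a$, and every state has empty image
under $b^\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f(q,i,j)\in P\cup\{z\}$ be the state prescribed by Claim~1.
Besides $z$, take states $(q,i)^+$ for $q\in P$ and $(q,j)^-$ for
$q\in P\cup\{z\}$, where $0\le i,j<\mu$. Identify $q\in P$ with
$(q,0)^+$. The letter $b$ maps $(q,i)^+$ to $(q,i+1)^+$ and $(q,j)^-$
to $(q,j-1)^-$ whenever these states exist. Further, let
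\[
(q,i)^+.a=\{(f(q,i,j),j)^-\mid 0\le j<\mu\},\qquad (q,0)^-.a=\{q\}.
\]
There are no other transitions. Of the states in $q.b^ia$, only the one
with counter $j$ survives $b^ja$, which gives Claim~1. Claim~2 is
immediate.\qed
\end{proof}

A \emph{program over $\Gamma$} consists of $N$ one-bit registers and a
digraph with a start vertex and a target vertex. Each edge, called an
\emph{instruction}, carries a register, an old value, a new value and a
\emph{label} from $\Gamma$. It is \emph{enabled} if the program is at
its tail and the register holds the old value. Executing it writes the
new value and moves to its head. Initially the program is at the start
vertex and all registers hold $0$. In each round Bob announces a label
(in the first round, $0$), and Alice executes an enabled instruction
with that label. The program \emph{accepts} if Alice can force it to
reach the target. A \emph{configuration} consists of the current
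vertex, the contents of the registers and the announced label.

\begin{lemma}
\label{lem_red}
Fix $0<\gamma<1$. Given a program over $\Gamma$ with $N$ registers and
$M\le N^{2-\gamma}$ instructions, one can construct in polynomial time
a binary automaton $\B$ with output set $\Gamma$ and $N+o(N)$ states
that is mortal if and only if the program accepts.
\end{lemma}
\begin{proof}
We may assume that $N$ is large and that there are at most $2M+2$
vertices. We name the vertices by bit strings of a common length
$O(\log N)$.

\smallskip\noindent\emph{Blocks.}
Put $h=2\lceil\log_2\log_2N\rceil$ and $k=h-\lceil\log_2(h+1)\rceil$.
Since $\binom{h}{h/2}\ge 2^h/(h+1)\ge2^k$, we can identify the possible
contents of a block of $k$ registers with distinct $h/2$-element
subsets of $\{1,\dots,h\}$. (Such codes are a usual tool in tight
reductions, cf.~\cite{Cygan}.) Let
\[
\kappa=\lceil4/\gamma\rceil,\qquad
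\rho=\lceil (N/k)^{1/\kappa}/\kappa!\rceil,\qquad
p_i=1+\kappa!\,(\rho+i)\quad(1\le i\le\kappa).
\]
A prime dividing two of the $p_i$ divides their difference, so it is at
most $\kappa$; but no such prime divides any $p_i$. Thus the $p_i$ are
pairwise coprime and odd. Their product $R$ satisfies
$N/k\le R=(1+o(1))N/k$. After adding dummy registers, split the
registers into blocks $0,\dots,R-1$ of size $k$.

\smallskip\noindent\emph{Letters.}
Let $\Delta$ consist of $\wait$, $\halt$ and all pairs $(e,X)$ such
that $e$ is an instruction and $X$ is a content of its block in which
its register has the old value. Put $K=4^k+2$ and number the ordered
pairs of block contents by $1,\dots,K-2$. For $x=(e,X)$, let $\tau(x)$
be the label of $e$, and let $c(x)$ be the number of $(X,Y)$, where $Y$
is the content after executing $e$. Put $\tau(\wait)=2$,
$\tau(\halt)=3$ and $c(\wait)=c(\halt)=0$. Let
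$D=\lceil\sqrt{|\Delta|}\,\rceil$, give the letters distinct pairs
$(i_x,j_x)\in\{0,\dots,D-1\}^2$, and define
\[
\varphi(x)=b^{Ki_x+c(x)}\,a\,b^{K(4j_x+\tau(x))}\,a .
\]
These words are distinct, and all exponents are less than $\mu=4KD$.

\smallskip\noindent\emph{States.}
The automaton $\B$ has four parts. A transition does not depend on the
output unless we say so. The set $I$ is defined below.

The \emph{trap} has states $z_0,\dots,z_\mu$. The letter $b$ maps $z_i$
to $z_{\min(i+1,\mu)}$. The letter $a$ maps $z_i$ to $z_0$ for $i<\mu$,
and maps $z_\mu$ to the whole set $I$.

The \emph{ring} has states $(r,\sigma)$ for $0\ne r\in\mathbb{Z}_R$ and
$(0,\sigma,c)$ for $c\in\mathbb{Z}_K$, where $1\le\sigma\le h$. We
write $(0,\sigma)$ for $(0,\sigma,0)$. For $r\ne0$, the letter $b$
fixes $(r,\sigma)$ and $a$ maps it to $(r-1,\sigma)$. On $(0,\sigma,c)$
the letter $b$ adds $1$ to $c$ modulo $K$, and the image under $a$ is
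\[
\begin{cases}
\{(-1,\sigma)\}&\text{if }c=0,\\
\{(-1,\theta_{X,Y}(\sigma))\}&\text{if $c$ is the number of $(X,Y)$ and }\sigma\in X,\\
\{z_0\}&\text{if $c$ is the number of $(X,Y)$ and }\sigma\notin X,\\
\varnothing&\text{if }c=K-1,
\end{cases}
\]
where $\theta_{X,Y}$ is the increasing bijection from $X$ to $Y$.

The \emph{control} is obtained by Lemma~\ref{lem_enc}, with $z$
identified with $z_0$, from the following partial automaton over
$\Delta$. It has a cycle $\mathbb{Z}_{p_i}$ for each $i$, and two
states $[\iota,0],[\iota,1]$ for each bit position $\iota$ in the names
of vertices. Every letter adds $1$ on the cycles wherever it is
defined. The letter $\wait$ is defined everywhere and fixes the states
$[\iota,0],[\iota,1]$. The letter $\halt$ acts like $\wait$, except
that it is undefined on $[\iota,\beta]$ if $\beta$ differs from bit
$\iota$ of the target. If $e$ goes from $v$ to $v'$ and uses block $g$,
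then $(e,X)$ is defined only on the residue of $g$ in each cycle and on
the states $[\iota,v_\iota]$, which it maps to $[\iota,v'_\iota]$.

The \emph{referee} has states $\langle y,1,i\rangle$ and
$\langle y,2,i\rangle$ for $y\in\Gamma$ and $0\le i<\mu$. The letter
$b$ adds $1$ to $i$, except that for $i=\mu-1$ it leads to $z_\mu$. The
letter $a$ maps $\langle y,1,i\rangle$ to $\langle y,2,0\rangle$. With
$\tau=\lfloor i/K\rfloor\bmod4$, we put
\[
\delta(\langle y,2,i\rangle,a,y')=
\begin{cases}
\{\langle y',1,0\rangle\}&\text{if }\tau=y,\\
\{z_0\}&\text{if }\tau=1-y,\\
\{\langle y,1,0\rangle\}&\text{if }\tau=2,\\
\varnothing&\text{if }\tau=3.
\end{cases}
\]

Since $K=(\log N)^{O(1)}$ and $h/k\to1$, the ring has
$(R-1+K)h=N+o(N)$ states. Also $\mu\le N^{1-\gamma/2}(\log N)^{O(1)}$
and $p_i=O(N^{\gamma/4})$, so the other parts have
$O(\mu N^{\gamma/4})=o(N)$ states.

\smallskip\noindent\emph{One step.}
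Take a configuration with vertex $v$, block contents
$X_0,\dots,X_{R-1}$ and announced label $y$. Its \emph{representation
at time $t$} is the set consisting of $\langle y,1,0\rangle$, all
$[\iota,v_\iota]$, the residue of $t$ in each cycle, and all ring
states $(2(g-t),\sigma)$ with $\sigma\in X_g$. Let $I$ represent the
initial configuration at time $0$.

Suppose that Alice plays from a representation at time $t$. If she
plays $\mu$ consecutive letters $b$ before her second $a$, the referee
enters the trap. Otherwise she plays a word $b^iab^ja$ with $i,j<\mu$.
If this word is not in $\varphi(\Delta)$, the control enters the trap.
Three cases remain.
\begin{enumerate}
\item The word $\varphi(\wait)$ gives the representation of the same
configuration at time $t+1$.
\item Let the word be $\varphi(e,X)$, where $e$ uses block $g$. The
control avoids the trap exactly when $v$ is the tail of $e$ and
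$t\equiv g\pmod R$. In that case block $g$ is the one at $r=0$ (it is
the only one, as $R$ is odd). So the ring avoids the trap at the first
$a$ exactly when $X_g\subseteq X$, that is, $X_g=X$. The second $a$
only turns the ring. The referee avoids the trap exactly when $e$ has
label $y$. If all these conditions hold, then $e$ is a legal move. The
result represents, at time $t+1$, the configuration after $e$ with
Bob's last output as the announced label.
\item The word $\varphi(\halt)$ avoids the trap exactly when $v$ is the
target. In that case only control states and ring states $(r,\sigma)$
remain.
\end{enumerate}

\noindent\emph{Correctness.}
Assume that the program accepts. Alice begins with the word
\[
a\,(b^{K-1}a)^R\,b^\mu a.
\]
After any letter $a$, all counters in the ring, the referee and the
trap are $0$. Since $K-1<\mu$, the state $z_\mu$ is not reached during
$(b^{K-1}a)^R$. So nothing enters the ring meanwhile, and this factor
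empties the ring. Then $b^\mu$ empties the control and maps the referee
and the trap to $z_\mu$. After the last $a$ the position is thus
contained in $I$, and Alice continues as if it were $I$. She follows
her winning strategy for the program. To execute $e$, she plays
$\varphi(\wait)$ until the time is congruent to the block $g$ of $e$,
and then plays $\varphi(e,X_g)$. At the target she plays
$\varphi(\halt)\,b^\mu(b^{K-1}a)^R$. As $K$ divides $\mu$, this empties
first the control and then the ring. Hence $\B$ is mortal.

Assume that the program does not accept. Then Bob has a strategy of
announcements that keeps it away from the target. In $\B$ he tracks a
subset of the position, starting with $I$. On the last letter of each
word $\varphi(e,X)$ that avoids the trap he outputs his next
announcement; otherwise he outputs $0$. Until the tracked set meets the
trap, it represents a configuration away from the target after each
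code word, and it contains a referee state at all times. Once it meets
the trap, Bob tracks a single trap state. That state stays in the trap
or eventually produces $I$, and then Bob starts over. The tracked set
is never empty, so $\B$ is not mortal.\qed
\end{proof}

Constant factors in space matter here, so we count bits. A Turing
machine with a read-only input of length $\ell$ \emph{uses $s$ bits} if
it has a main tape of $s\ge\ell$ binary cells, initially $0$, and its
other work tapes use $O(\log s)$ cells. We assume that $s$ is
computable from $\ell$ in time polynomial in $s$. An alternating
machine accepts if it has a finite accepting computation tree.

\begin{lemma}
\label{lem_tm}
Fix an alternating machine that uses $s$ bits. Given its input, one can
construct in time polynomial in $s$ a program over $\{0,1\}$ with
$s+O(\log s)$ registers and $O(s)$ instructions that accepts if and
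only if the machine does. If the machine is nondeterministic, the
program can be taken over $\{0\}$.
\end{lemma}
\begin{proof}
The registers hold the work tapes and, in binary, the positions of all
heads. A spare register that always holds $0$ provides idle
instructions, and the program begins with an idle step. The vertex
remembers the state of the machine.

To read or write under a head, the program descends a decision tree on
the registers that hold the position of this head. At a leaf it knows
the input symbol or the registers concerned. After the access the
branches merge again, remembering only the symbol read. Such a tree has
$O(s)$ instructions, moving a head takes $O(\log s)$ instructions, and
a constant number of these pieces is needed.

All these instructions, and those for existential choices, are present
with every label. We may assume that each universal choice has two
alternatives. They become two idle instructions with labels $0$ and
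$1$. Accepting states lead to the target.\qed
\end{proof}

We can now state the main result of this section.

\begin{theorem}
\label{th_univ}
Suppose that universality of binary $n$-state NFAs, with all states
initial and final, can be decided in time $O(2^{cn})$. Then for every
$c'>c$:
\begin{enumerate}
\item the language of every nondeterministic machine that uses $s$ bits
can be decided in time $O(2^{c's})$;
\item for every $\gamma>0$, satisfiability of CNF formulas with $N$
variables and $O(N^{2-\gamma})$ occurrences of literals can be decided
in time $O(2^{c'N})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Claim~1 follows from Lemmas~\ref{lem_tm} and~\ref{lem_red}. For
Claim~2, apply Lemma~\ref{lem_red} to a program over $\{0\}$ that
guesses an assignment with $2N$ instructions and then passes the
clauses in turn, with one instruction per occurrence of a literal.\qed
\end{proof}

For fixed $k$ and $\varepsilon>0$, the sparsification lemma~\cite{IPZ}
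writes a $k$-CNF formula, in time $2^{\varepsilon N}N^{O(1)}$, as a
disjunction of at most $2^{\varepsilon N}$ such formulas with $O(N)$
clauses each. So Claim~2 extends Theorem~\ref{th_bmo} to two letters
and to all $c<1$. The same holds for current-state opacity: add an
isolated initial state with loops and make it the only secret state.
This answers the question from~\cite{BMO}. Claim~1 keeps its force if
ETH is false. It covers machines that run for exponentially many
steps, and we know of no simulation of all such machines with $c'<1$.

Theorem~\ref{th_univ} gives only a conditional lower bound. An
unconditional one would separate $\mathrm{P}$ from $\mathrm{PSPACE}$.
With a second output, the condition can be removed.

\section{Solving games with imperfect information}
\label{sec_games}

A \emph{reachability game with imperfect information} is played on an
automaton with initial states and goal states, in which every state has
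a transition for every input letter. The environment secretly picks an
initial state. In each round the controller picks an \emph{action}
$x\in\Sigma$. The environment picks a \emph{signal} $y\in\Gamma$, moves
from the current state $q$ to a state in $\delta(q,x,y)$, and reveals
only $y$. The controller wins if she has a strategy under which every
play visits a goal.

Delete the goals. By K\"onig's lemma, the controller wins exactly when
Alice can force the empty position from the set of remaining initial
states. Conversely, given any automaton, make all its states initial,
take a new goal state whose transitions are loops, and add it to every
set $\delta(q,x,y)$. The controller wins this game if and only if the
automaton is mortal.

The subset construction for games with imperfect information goes back
to Reif~\cite{Reif}, and solving them is $\mathrm{EXPTIME}$-complete
(see~\cite{Reif,CDHR}). Completeness results of this kind give
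unconditional lower bounds~\cite{SC,AIK}, but their proofs lose a
constant factor in the exponent. To our knowledge, the optimal base has
remained open. There are two losses to remove. The usual reductions
spend several states on each tape cell, which Lemma~\ref{lem_red}
avoids. The other loss is in the following theorem.

\begin{theorem}[\cite{CKS}]
\label{th_cks}
For $s(\ell)\ge\log\ell$, alternating space $O(s)$ equals deterministic
time $2^{O(s)}$. In particular, every language in $\mathrm{P}$ is
accepted in alternating logarithmic space.
\end{theorem}

We need a version without the constant factor, and for a model in which
the subset construction really takes time $2^nn^{O(1)}$. A \emph{random
access machine} (RAM) has a finite deterministic program, a constant
number of $w$-bit registers, and $w$-bit memory cells, initially zero,
indexed by $w$-bit words. The word length $w>\ell$ is any fixed
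polynomial in the input length $\ell$, and the input is given in a
register. In one step the machine loads, stores, makes a conditional
jump, or applies to its registers one of finitely many polynomial-time
operations. For running times $2^{O(\ell)}$, this model simulates
multitape Turing machines and the usual word RAMs with overhead
polynomial in $\ell$.

\begin{remark}
\label{rem_hier}
Some language is decided by a RAM in $O(2^\ell)$ steps, but by no RAM
in $O(2^{c\ell})$ steps with $c<1$. This is the usual time hierarchy
argument (cf.~\cite{CR}). A single RAM with $w=O(\ell)$ can simulate
any other from its description, keeping the simulated memory in a trie.
The slowdown is a polynomial in $\ell$ that depends on the simulated
machine. Let it read its input as a padded description, spend $2^\ell$
of its own steps on simulating the described machine on this same
input, and reverse the answer if there is one. It disagrees with every
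machine of running time $O(2^{c\ell})$, $c<1$, once the padding is long
enough.
\end{remark}

The difficulty is that a memory read connects two moments of the
computation, while $\ell+O(\log\ell)$ bits can name only one. We shall
transform one moment into the other bit by bit, so that every
intermediate value still identifies the read. Simulating a RAM by
read-once memory and a routing network with cyclic wiring is an idea of
Heath, Kolesnikov and Ostrovsky~\cite{HKO}, see also~\cite{Heath}. We
need a form of it in which the name of a node of the network can be
updated in place. We also use tree-shaped storage, as in~\cite{PR}, and
the classical packing argument for the butterfly network
(see~\cite{Leighton}), which we prove first.

Let $\pi_0,\pi_1,\dots$ be a finite sequence of distinct $m$-bit
numbers; bits are counted from the most significant one. For
$0\le d\le m$, let $r_d(t)$ be the number of $t'<t$ such that
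$\pi_{t'}$ and $\pi_t$ have the same first $d$ bits. As the numbers are
distinct, $r_d(t)<2^{m-d}$. Let $\nu_d(t)$ be $\pi_t$ with its last
$m-d$ bits replaced by $r_d(t)$. Each map $\nu_d$ is injective, and
\[
\nu_0(t)=r_0(t)=t,\qquad \nu_m(t)=\pi_t.
\]
For $0\le d<m$ and $0\le i\le m$, let $\nu_{d,i}(t)$ be $\nu_d(t)$ with
its last $i$ bits replaced by those of $\nu_{d+1}(t)$. Thus
$\nu_{d,0}=\nu_d$ and $\nu_{d,m}=\nu_{d+1}$. Write $\alpha_d(t)$ for
bit number $d+1$ of $\pi_t$.

\begin{lemma}
\label{lem_route}
For all $d$ and $i$, the map $t\mapsto(\alpha_d(t),\nu_{d,i}(t))$ is
injective.
\end{lemma}
\begin{proof}
If $i\ge m-d$, then $\nu_{d,i}=\nu_{d+1}$. Let $i<m-d$ and suppose that
$t<t'$ have the same image. Then $\pi_t$ and $\pi_{t'}$ have the same
first $d+1$ bits, and $r_d(t)$, $r_d(t')$ differ only in their last $i$
bits. Counting the indices in $\{t,\dots,t'-1\}$ with the two prefixes
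concerned gives
\[
0<r_{d+1}(t')-r_{d+1}(t)\le r_d(t')-r_d(t)<2^i.
\]
But $r_{d+1}(t)$ and $r_{d+1}(t')$ have the same last $i$ bits, a
contradiction.\qed
\end{proof}

\begin{theorem}
\label{th_alt}
Every language decided by a RAM in $2^\ell\ell^{O(1)}$ steps is
accepted by an alternating machine that uses $\ell+O(\log\ell)$ bits.
\end{theorem}
\begin{proof}
Fix an input $u$ of length $\ell$.

\smallskip\noindent\emph{Snapshots.}
Put the memory cells at the leaves of a complete binary tree of depth
$w$; inner nodes store $0$. A processor walks on this tree, one edge
per move. Its state consists of the registers, the program counter, its
current node and its direction. For each step of the RAM it walks from
the root to the leaf concerned and back. It uses the leftmost leaf,
without changing it, if no access is needed or the RAM has halted.
Choose $m=\ell+O(\log\ell)$, $m\ge\ell$, so that after $T-1$ moves,
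where $T=2^{m-1}$, the state contains the answer.

Let $v_t$ be the node visited at time $t<T$. The \emph{snapshot} $C_t$
consists of $t$, the state of the processor and the word stored at
$v_t$ (both after any access made at time $t$), and, for each neighbour
of $v_t$, the time of its last visit or the mark ``never''. For
$t\le T-2$, let $\pi_t$ be the time of the last visit to $v_{t+1}$
before time $t$, and let $\pi_t=T+t$ if there was none. This $m$-bit
number can be read off $C_t$. The numbers $\pi_t$ are distinct, because
for $\pi_t<T$ the time $t+1$ is that of the first return to $v_{\pi_t}$
after time $\pi_t$. We apply the notation of Lemma~\ref{lem_route} to
this sequence, and take $C_{\pi_t}$ to be the empty string when
$\pi_t\ge T$.

The snapshot $C_{t+1}$ can be computed in polynomial time from $C_t$
and $C_{\pi_t}$. Indeed, since its last visit to $v_{t+1}$, or since
the start if there was none, the walk has stayed on the side of $v_t$
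of the edge $v_tv_{t+1}$. So the word at $v_{t+1}$ and the entries for
its neighbours other than $v_t$ are as in $C_{\pi_t}$, or are $0$ and
``never'' if $\pi_t\ge T$. The entry for $v_t$ is $t$, and it remains
to perform the move of the processor.

\smallskip\noindent\emph{Records.}
We call the strings in the following table \emph{records}. Those of
kinds $U$ and $V$ carry the request for $C_{\pi_t}$, and those of kind
$W$ carry the reply. The indices range over all values for which the
entries are defined.
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\text{record}&\text{tag}&\text{address}&\text{data}\\ \hline
C_t&(C)&t&\text{the snapshot}\\
U_d(t)&(U,d)&\nu_d(t)&\pi_t,r_0(t),\dots,r_d(t)\\
V_{d,i}(t)&(V,d,i,\alpha_d(t))&\nu_{d,i}(t)&\pi_t,r_0(t),\dots,r_{d+1}(t)\\
W_{d,i}(t)&(W,d,i,\alpha_d(t))&\nu_{d,i}(t)&\pi_t,r_0(t),\dots,r_m(t),C_{\pi_t}
\end{array}
\]
A record lists its tag, address and data, padded to a common length
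$\ell^{O(1)}$. Its \emph{name} consists of the tag, of $O(\log\ell)$
bits, and the address, of $m$ bits. By Lemma~\ref{lem_route} and the
injectivity of $\nu_d$, different records have different names.

Records are derived from one another by the following rules.
\begin{enumerate}
\item $C_0$ is obtained from $u$, with no premises.
\item $C_t$ gives $U_0(t)$, for $t\le T-2$.
\item Let $d<m$. If $r_d(t)=0$, then $U_d(t)$ gives $V_{d,0}(t)$, with
$r_{d+1}(t)=0$. Otherwise there is a unique $t'$ with
$\nu_d(t')=\nu_d(t)-1$, namely the last index before $t$ such that
$\pi_{t'}$ and $\pi_t$ have the same first $d$ bits. Then $U_d(t)$ and
$V_{d,0}(t')$ give $V_{d,0}(t)$, since
\[
r_{d+1}(t)=\begin{cases}
r_{d+1}(t')+1&\text{if }\alpha_d(t)=\alpha_d(t'),\\
r_d(t)-r_{d+1}(t')-1&\text{otherwise.}
\end{cases}
\]
\item $V_{d,i}(t)$ gives $V_{d,i+1}(t)$ for $i<m$, and $V_{d,m}(t)$
gives $U_{d+1}(t)$.
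\item $U_m(t)$, together with $C_{\pi_t}$ if $\pi_t<T$, gives
$W_{m-1,m}(t)$.
\item $W_{d,i}(t)$ gives $W_{d,i-1}(t)$ for $i>0$, and $W_{d,0}(t)$
gives $W_{d-1,m}(t)$ for $d>0$.
\item $W_{0,0}(t)$ and $C_t$ give $C_{t+1}$.
\end{enumerate}

We use three properties of these rules. First, they define a partial
function $\Psi$ of $u$ and at most two strings, computable in
polynomial time. On records, $\Psi$ returns the conclusion if they are
the premises of a rule, and is undefined otherwise. Here we use that
every record contains its index $t=r_0(t)$. Second, every record has a
finite derivation. This follows by induction on $t$: the rules lead
from $C_t$ through all records with index $t$ to $C_{t+1}$, and the
additional premises in rules~3 and~5 have indices less than $t$. Third,
the address of a premise is equal to that of the conclusion, differs
from it in one bit, or is smaller by one. So the name of a premise is
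described relative to that of the conclusion by $O(\log\ell)$ bits, and
can be computed from it in place.

\smallskip\noindent\emph{The machine.}
Consider the tuples $(u,\xi,j,\beta,\bar P)$ such that $\bar P$ is a
list of at most two strings and $\Psi(u,\bar P)$ is defined, has name
$\xi$ and has $\beta$ as its $j$th bit. They form a language in
$\mathrm{P}$. By Theorem~\ref{th_cks}, it is accepted by an alternating
logarithmic-space machine $H$. We may assume that $H$ begins by reading
a bit of each string in $\bar P$.

We define a procedure $\chk(\xi,j,\beta)$. It keeps the address of
$\xi$ on the main tape and everything else in $O(\log\ell)$ cells. It
guesses the number of premises and the relative descriptions of their
names. Then it simulates $H$ on $(u,\xi,j,\beta,\bar P)$ without
storing $\bar P$. Whenever $H$ needs bit $j'$ of a premise with name
$\xi'$, the procedure guesses its value $\beta'$ and branches
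universally. One branch continues the simulation. The other overwrites
$\xi$ by $\xi'$, discards the simulation and starts
$\chk(\xi',j',\beta')$. Calls never return, so no stack is needed.

We claim that $\chk(\xi,j,\beta)$ accepts if and only if there is a
record with name $\xi$ whose $j$th bit is $\beta$. If there is one,
then guessing its premises and their bits correctly gives a finite
accepting tree, by induction on the derivation. For the converse, use
induction on the height of a finite accepting tree. All inner calls in
this tree make true assertions. Hence each guessed name belongs to a
record. This record is unique, so all bits supplied to $H$, on all
branches, come from one list $\bar P$ of records. Removing the inner
calls leaves an accepting tree of $H$ on $(u,\xi,j,\beta,\bar P)$.
Therefore $\Psi(u,\bar P)$ is a record with name $\xi$ and $j$th bit
$\beta$, as claimed.

The required machine calls $\chk$ to verify that the answer bit of
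$C_{T-1}$ is $1$. It uses $m$ bits.\qed
\end{proof}

Together with the reduction of Section~\ref{sec_univ}, this gives our
main result.

\begin{theorem}
\label{th_main}
Mortality of binary $n$-state automata with two outputs can be decided
by a RAM in time $2^nn^{O(1)}$. For no $c<1$ can it be decided by a RAM
in time $O(2^{cn})$.
\end{theorem}
\begin{proof}
The upper bound is the subset construction. Let $L$ be the language
from Remark~\ref{rem_hier}. By Theorem~\ref{th_alt} and
Lemma~\ref{lem_tm}, a word $u$ of length $\ell$ can be turned in
polynomial time into a program with $\ell+O(\log\ell)$ registers and
$O(\ell)$ instructions that accepts exactly when $u\in L$.
Lemma~\ref{lem_red} with $\gamma=1/2$ turns this program into a binary
automaton with two outputs and $\ell+o(\ell)$ states. An algorithm with
running time $O(2^{cn})$, $0<c<1$, would thus decide $L$ in time
$2^{c\ell+o(\ell)}$, which is impossible.\qed
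\end{proof}

\begin{corollary}
\label{cor_main}
For no $c<1$ does a RAM solve any of the following problems on $n$
states in time $O(2^{cn})$:
\begin{enumerate}
\item reachability games with imperfect information, with two actions,
two signals and one initial state;
\item realizability of a specification with one input bit and one
output bit, given by a nondeterministic safety automaton;
\item universality of nondeterministic automata on finite trees, with
two binary symbols and one leaf symbol.
\end{enumerate}
For the first two problems, the base $2$ is optimal.
\end{corollary}
\begin{proof}
Let $\A$ be as in Theorem~\ref{th_main}. For Claim~1, add a goal state
as at the beginning of this section, and a new initial state whose
transitions lead to all states.

For Claim~2, let the specification consist of the infinite words over
$\Sigma\times\Gamma$ that label a path in $\A$. By K\"onig's lemma, a
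system that answers each input with an output meets this specification
exactly when it is a winning strategy for Bob. Such a strategy exists
if and only if $\A$ is not mortal. The subset construction solves both
problems in time $2^nn^{O(1)}$.

For Claim~3, take a top-down automaton with initial states $Q$ and one
more state that accepts every tree. In a state $q\in Q$ at a node
labelled $x$, it chooses $y\in\{0,1\}$, sends a state from
$\delta(q,x,y)$ to child $y$, and sends the extra state to the other
child. Every state accepts a leaf. A tree is rejected exactly when the
position at each of its leaves is empty. Such a tree exists if and only
if $\A$ is mortal.\qed
\end{proof}

In our games the signals label transitions. If they must instead be
determined by the current state, as in~\cite{CDHR}, then storing the
last signal doubles the number of states, and Corollary~\ref{cor_main}
excludes only $c<1/2$. The range $1/2\le c<1$ is then covered
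conditionally by Theorem~\ref{th_univ}. It would be interesting to know
whether a converse of that theorem holds: does a simulation of all
nondeterministic machines that use $s$ bits in time $O(2^{cs})$, for
some $c<1$, give a faster test for universality than the subset
construction?

\end{document}
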